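\documentclass{amsart}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\DR}{{\rm DR}}
\newcommand{\an}{{\rm an}}
\newcommand{\pH}{{}^p\!H}

\begin{document}

\title[Binomial and Horn systems that come from geometry]{Binomial and
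Horn hypergeometric systems \\ that come from geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Adolphson and Sperber proved that a homogeneous $A$-hypergeometric
system with nonresonant rational parameter comes from geometry: it is
an isotypic component of the relative de Rham cohomology of a smooth
family.  We decide the same question for every binomial $\cD$-module
whose coefficients are roots of unity, a class that contains all
$A$-hypergeometric systems and all binomial Horn systems.  A nonzero
module in this class comes from geometry exactly when it is regular
holonomic and its parameter is rational, and the family can then be
taken to be an affine hypersurface.  No hypothesis of nonresonance,
normality, or reducedness is needed.  Two examples show that the
statement fails for other binomial ideals and for general graded
ideals, even over $\QQ$.
\end{abstract}
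\maketitle

\section{Introduction}

Let $A$ be an $n\times N$ integer matrix whose columns
$a^{(1)},\dots,a^{(N)}$, not necessarily distinct, generate $\ZZ^n$,
and let $L\subseteq\ZZ^N$ be its kernel.  Let $\cD$ be the Weyl
algebra generated by $\lambda_1,\dots,\lambda_N$ and the
$\partial_j=\partial/\partial\lambda_j$.  We grade $\CC[\partial]$ by
putting $\deg\partial_j=a^{(j)}$.  To a graded ideal
$I\subseteq\CC[\partial]$ and a parameter $\alpha\in\CC^n$ one attaches
the $\cD$-module
\[ \cM_\alpha(I)=\cD\bigg/\bigg(\cD I+\sum_{i=1}^n\cD Z_{i,\alpha}\bigg),
\qquad Z_{i,\alpha}=\sum_{j=1}^N a^{(j)}_i\lambda_j\partial_j-\alpha_i. \]
We are concerned with the graded ideals that satisfy the condition
\begin{equation}\label{hyp}
\begin{gathered}
\text{$I$ is generated by monomials and by binomials
$\partial^u-\zeta\partial^v$,}\\
\text{where each $\zeta$ is a root of unity.}
\end{gathered}
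\end{equation}
The corresponding $\cM_\alpha(I)$ are binomial $\cD$-modules in the
sense of Dickenstein, Matusevich, and Miller \cite{DMM}.  There are two
classical cases.  For $l\in L$ put
\[ \Box_l=\prod_{l_j>0}\partial_j^{l_j}-\prod_{l_j<0}\partial_j^{-l_j}. \]
The toric ideal $I_A$, generated by all the $\Box_l$, gives the {\it
$A$-hypergeometric system\/} $\cM_\alpha=\cM_\alpha(I_A)$.  If $l$ runs
only through a basis of a subgroup of finite index in $L$, one gets a
{\it Horn system\/} in binomial form.  In the second case the ideal is
in general neither prime nor radical, and the system need not be
holonomic.

Following Adolphson and Sperber \cite{AS}, we say that a $\cD$-module
{\it comes from geometry\/} when it has the form
$H^i_{\DR}(X/\CC[\lambda])^\chi$.  Here $X$ is smooth over
$\CC[\lambda]$, a finite group $G$ acts on $X$ over $\CC[\lambda]$, and
the superscript denotes the isotypic component of an irreducible
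representation $\chi$ of $G$.  The requirement is a strict one.  The
isomorphism must hold on all of affine space, singular locus included,
and one may not pass to subquotients.

Call $A$ {\it homogeneous\/} if some linear form takes the value $1$ on
every $a^{(j)}$.  By \cite[Corollary~1.6]{AS}, $\cM_\alpha$ comes from
geometry if $A$ is homogeneous and $\alpha$ is rational and
nonresonant.  Our main result is the following.

\begin{theorem}\label{main}
Suppose that $I$ satisfies \eqref{hyp} and that $\cM_\alpha(I)\neq0$.
The following are equivalent.

{\rm (a)} $\cM_\alpha(I)$ comes from geometry.

{\rm (b)} $\cM_\alpha(I)$ is regular holonomic and $\alpha\in\QQ^n$.

{\rm (c)} $\cM_\alpha(I)\cong H^i_{\DR}(X/\CC[\lambda])^\chi$ for some
$i$, where $X$ is a hypersurface in an affine space over
$\CC[\lambda]$, smooth over $\CC[\lambda]$, and $\chi$ is a character
of a finite group of diagonal matrices preserving $X$.
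\end{theorem}

Condition (b) can be read off from a prime filtration of
$\CC[\partial]/I$ (Proposition~\ref{regular}).  In the classical cases
this gives the following result.

\begin{corollary}\label{classical}
The $A$-hypergeometric system $\cM_\alpha$ comes from geometry if and
only if $A$ is homogeneous and $\alpha\in\QQ^n$.  A Horn system comes
from geometry if and only if it is holonomic, $A$ is homogeneous, and
$\alpha\in\QQ^n$.
\end{corollary}

{\bf Remark.}  Hypothesis \eqref{hyp} cannot be dropped.  In Section~5
we show that (b) does not imply (a) for a binomial ideal with one
coefficient equal to $2$.  We also give a principal ideal over $\QQ$
for which (b) holds although $\cM_\alpha(I)$ is not even a direct
summand of any $H^i_{\DR}(X/\CC[\lambda])$.  The family in (c) is
larger and less explicit than that of \cite{AS}, where $i=n-1$.  Some
change is unavoidable: for $A=(1)$ the module
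$\cM_0=\cD/\cD\lambda\partial$ has $\CC[\lambda]$-torsion, so it cannot
occur with $i=0$.

The proof is carried out with constructible sheaves.  Varieties are
quasi-projective over $\CC$ and may be reducible, sheaves are taken in
the classical topology, and the functors $f_*,f_!,f^*,f^!$ are derived.
We write $\pH^i$ for perverse cohomology and normalize the de Rham
functor $\DR$ so that it takes holonomic modules to perverse sheaves
(see \cite{BBD}, \cite{HTT}).  Call a complex on a variety $B$ {\it
geometric\/} if it is isomorphic to a shift of
\[ (\pi_!\CC_V)^\chi, \]
where $\pi:V\to B$ is any morphism of varieties and $\chi$ is a
character of a finite abelian group acting on $V$ over $B$.

\begin{theorem}\label{ops}
{\rm (a)} Geometric complexes are stable under tensor products, Verdier
duality, and the functors $f_*,f_!,f^*,f^!$.

{\rm (b)} Let $\cM$ be a regular holonomic module on a smooth connected
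affine variety~$B$.  If $\DR(\cM)$ is a perverse cohomology sheaf of a
geometric complex, then $\cM\cong H^i_{\DR}(X/B)^\chi$ for some $i$,
where $X$ is a hypersurface in an affine space over $B$, smooth over
$B$, and $\chi$ is a character of a finite group of diagonal matrices
preserving $X$.
\end{theorem}

Put $z_j=\partial_j$ and $\partial/\partial z_j=-\lambda_j$.  This
identifies $\cD$ with the ring of differential operators on
$W={\rm Spec}\,\CC[z]$.  We write $\widehat{\cM}$ for a $\cD$-module
$\cM$ regarded as a module on $W$; it is the inverse Fourier transform
of $\cM$.

\begin{theorem}\label{fourierside}
Suppose that $I$ satisfies \eqref{hyp}, that $\alpha\in\QQ^n$, and that
$\cM=\cM_\alpha(I)$ is holonomic.  Then $\widehat{\cM}$ is regular
holonomic, and there is a geometric complex $P$ on $W$ with
$\pH^0(P)\cong\DR(\widehat{\cM})$ and $\pH^i(P)=0$ for $i>0$.
\end{theorem}

Theorem~\ref{main} is deduced from Theorems~\ref{ops}
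and~\ref{fourierside} in Section~4.

The geometric study of $\cM_\alpha$ goes back to Gelfand, Kapranov, and
Zelevinsky \cite{GKZ}.  Schulze and Walther \cite{SW} identified
$\widehat{\cM}_\alpha$ with a direct image from a torus when $\alpha$
is not strongly resonant, and Reichelt \cite{R} used this to construct
mixed Hodge module structures.  The work closest to ours is that of
Steiner \cite{St}, who composed direct and exceptional direct images
and thereby reached every $\alpha$ when $A$ generates a normal pointed
semigroup.  Lee and Zhang \cite{LZ} described the solutions at certain
resonant parameters by relative homology, and Fu \cite{F} treats all
parameters for a variant of $\cM_\alpha$ that is defined
cohomologically.  All of these results concern the toric ideal.

For pointed $A$, the holonomic and the regular binomial $\cD$-modules
were determined in \cite{DMM} and \cite{FC}.  Lemmas~\ref{pieces}
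and~\ref{holonomic} and Proposition~\ref{regular} are versions of those
results, and like them rest on the Euler--Koszul complex of
\cite{MMW}.  The complex of logarithms in Section~3 is modeled on a
construction of Kato and Nakayama \cite{KN}.  Theorem~\ref{ops}(a) is
an elementary counterpart of the stability of constructible motives
\cite{Ay}, where cones and direct summands are allowed from the start.

\section{Proof of Theorem \ref{ops}}

Stability under $f_!$ is clear, and stability under $f^*$ and tensor
products follows from base change and the K\"unneth formula.  Verdier
duality ${\mathbb D}$ exchanges $f_!$ with $f_*$ and $f^*$ with $f^!$,
so part (a) is a consequence of the following result.

\begin{proposition}\label{dual}
The Verdier dual of a geometric complex is geometric.
\end{proposition}

We need two lemmas.  For $\pi:V\to B$ put $h_c(V)=\pi_!\CC_V$.  Let
$\{\pm1\}$ act on $\Aff^1$ by $t\mapsto -t$, and let $\epsilon$ be its
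nontrivial character.  The $\epsilon$-part of $H^*_c(\Aff^1)$ is zero.
The $\epsilon$-part of $H^*_c(\Aff^1\setminus\{\pm1\})$ is
one-dimensional and lies in degree~$1$.

\begin{lemma}\label{smooth}
Every geometric complex on $B$ is a shift of some $h_c(X)^\chi$, where
$X$ is open in an affine space over $B$ on which the group acts
diagonally.  If $B$ is affine, one may instead take for $X$ a
hypersurface in such a space, smooth over $B$.
\end{lemma}

\begin{proof}
Start with $h_c(V)^\chi$, where $\chi$ is a character of $G$.  Replacing
$V$ by a $G$-equivariant bundle of affine spaces over $V$ only shifts
this complex; we use Jouanolou's bundles \cite{J}.  Embed $V$
equivariantly as a locally closed subset of $B\times\PP^r$, with $G$
acting linearly.  The idempotent matrices of size $r+1$ and rank one
form an equivariant bundle of affine spaces over $\PP^r$.  After
pulling back, we may assume that $V$ is locally closed in
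$B\times\Aff^q$ and that $G$ acts linearly on $\Aff^q$.  Since $G$ is
abelian, this action can be diagonalized.

Let $\overline V$ be the closure of $V$, and consider the closed subset
\[ \Gamma=(\overline V\times\{\pm1\})\cup
((\overline V\setminus V)\times\Aff^1)\subseteq
B\times\Aff^q\times\Aff^1. \]
Let $X$ be its complement, on which $G\times\{\pm1\}$ acts.  The
$\epsilon$-part of $h_c(V'\times\Aff^1)$ vanishes for every $V'$, so
two excision triangles give
\[ h_c(X)^{\chi\otimes\epsilon}[1]\cong
h_c(\Gamma)^{\chi\otimes\epsilon}\cong
h_c(V\times\{\pm1\})^{\chi\otimes\epsilon}\cong h_c(V)^\chi. \]

If $B$ is affine, $\Gamma$ is the zero set of eigenfunctions
$g_1,\dots,g_s$ of $G\times\{\pm1\}$.  Introduce variables
$w_1,\dots,w_s$ that transform by the inverse characters.  The
hypersurface $\sum_k w_kg_k=1$ is an equivariant bundle of affine
spaces over $X$, and it has the required properties.
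\end{proof}

\begin{lemma}\label{snc}
Let $G$ act on a smooth variety $\overline V$, let $D_1,\dots,D_s$ be
smooth $G$-stable divisors meeting transversally, and let
$j:V\to\overline V$ be the complement of their union.  There are a
$G$-equivariant morphism $q:X\to\overline V$ and an action of
$\{\pm1\}^s$ on $X$ over $\overline V$, commuting with $G$, such that
\[ (q_!\CC_X)^{\epsilon\otimes\cdots\otimes\epsilon}\cong j_*\CC_V[-s] \]
compatibly with the action of $G$.
\end{lemma}

\begin{proof}
Let $\sigma_k$ be the canonical section of the $G$-equivariant line
bundle $\cO(D_k)$.  In the product of $\Aff^s$ with the total space of
$\bigoplus_k\cO(D_k)$, define $X$ by
\[ (t_k^2-1)w_k=\sigma_k\qquad
(t_k\in\Aff^1,\ w_k\in\cO(D_k),\ k=1,\dots,s). \]
The group $\{\pm1\}^s$ acts on the $t_k$.  Let $\cF$ be the left-hand
side of the asserted isomorphism.  Over $V$ the variety $X$ is
$V\times(\Aff^1\setminus\{\pm1\})^s$, so $j^*\cF\cong\CC_V[-s]$
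equivariantly.  It suffices to show that the adjunction map $\cF\to
j_*j^*\cF$ is an isomorphism.

This assertion is local on $\overline V$.  By smooth base change and
the K\"unneth formula we may assume that $s=1$, $\overline V=\Aff^1$,
$X=\Aff^2$, and $q(t,w)=(t^2-1)w$.  The cone of the adjunction map is
then supported at the origin.  We have
$H^*_c(\Aff^1,\cF)=H^*_c(\Aff^2)^\epsilon=0$.  Also
$H^*_c(\Aff^1,j_*\CC)=0$, since it is dual to the cohomology of the
pair $(\Aff^1,\{0\})$.  Hence the cone is zero.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{dual}$]
If $\iota:B\to\PP^r$ is a locally closed embedding, then ${\mathbb
D}\cong\iota^*{\mathbb D}\iota_!$, so we may assume $B=\PP^r$.  By
Lemma~\ref{smooth} it is enough to treat $(\pi_!\CC_V)^\chi$ with $V$
open in $B\times\Aff^q$.  As $V$ is smooth, the dual is a shift of
$(\pi_*\CC_V)^{\chi^{-1}}$.

Apply equivariant resolution of singularities \cite{BM} to the
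complement of $V$ in $B\times\PP^q$.  Then blow up the strata of the
resulting normal crossing divisor in order of increasing dimension,
and group together the components that come from strata of equal
dimension.  We obtain $j:V\to\overline V$ as in Lemma~\ref{snc} and a
proper extension $\overline\pi:\overline V\to B$ of $\pi$.  With
$q:X\to\overline V$ as in that lemma,
\[ (\pi_*\CC_V)^{\chi^{-1}}\cong(\overline\pi_!j_*\CC_V)^{\chi^{-1}}
\cong h_c(X)^{\chi^{-1}\otimes\epsilon\otimes\cdots\otimes\epsilon}[s].
\qedhere \]
\end{proof}

To prove part (b), let $P$ be a geometric complex on $B$.  By
Proposition~\ref{dual} and Lemma~\ref{smooth}, ${\mathbb D}P$ is a
shift of $(\pi_!\CC_X)^{\chi^{-1}}$ for a hypersurface $\pi:X\to B$ of
the required kind.  Since $X$ is smooth, $P$ is a shift of
$(\pi_*\CC_X)^\chi$.  The modules $H^i_{\DR}(X/B)$ are regular
holonomic, and
\[ \DR(H^i_{\DR}(X/B))\cong\pH^{i+\dim B}(\pi_*\CC_X) \]
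compatibly with the group action.  The Riemann--Hilbert correspondence
\cite[Chapter~7]{HTT} now gives (b).

\section{Proof of Theorem \ref{fourierside}}

Put $S=\CC[z]$ and $\cM=\cM_\alpha(I)$.  Through Lemma~\ref{stalk}, the
graded ideal $I$ and the parameter $\alpha\in\CC^n$ are arbitrary.

The torus $T=(\CC^*)^n$ acts on $W$ by $x\cdot z=(x^{a^{(j)}}z_j)_j$,
with vector fields $E_i=\sum_ja^{(j)}_iz_j\,\partial/\partial z_j$.
For $F\subseteq\{1,\dots,N\}$, let $\CC A_F$ be the span of the
$a^{(j)}$ with $j\in F$, and put $L_F=L\cap\ZZ^F$.  For $y\in W$ put
$F(y)=\{j\mid y_j\neq0\}$.  The orbit of $y$ has dimension $\dim\CC
A_{F(y)}$.

Let $M$ be a finitely generated graded $S$-module, and grade
$\cD\otimes_SM$ by putting $\deg\lambda_j=-a^{(j)}$.  Multiplying the
elements of degree $u$ on the left by $Z_{i,\alpha}+u_i$ defines
commuting $\cD$-linear endomorphisms, for $i=1,\dots,n$.  Let $\cC(M)$
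be their Koszul complex, placed in degrees $-n,\dots,0$ and regarded as
a complex of modules on~$W$.  This is the Euler--Koszul complex of
\cite{MMW}.  It is exact in $M$, and $H^0(\cC(S/I))=\widehat{\cM}$.

Choose a filtration $0=M_0\subset\dots\subset M_r=S/I$ by graded
submodules such that $M_k/M_{k-1}$ is isomorphic to $S/\fp_k$, with
$\fp_k$ a graded prime and with generator in some degree $u^{(k)}$.
Put $F_k=\{j\mid z_j\notin\fp_k\}$.  We call $k$ {\it relevant\/} if
$\alpha-u^{(k)}\in\CC A_{F_k}$.

\begin{lemma}\label{pieces}
Put $\cC_k=\cC(M_k/M_{k-1})$.

{\rm (a)} If $k$ is not relevant, then $\cC_k$ is acyclic.

{\rm (b)} If $k$ is relevant, then $H^0(\cC_k)$ has support $V(\fp_k)$,
and it is holonomic only if $V(\fp_k)$ is the closure of an orbit.

{\rm (c)} If $V(\fp_k)$ is the closure of an orbit, then each
$H^i(\cC_k)$ is regular holonomic, and the cohomology sheaves of its de
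Rham complex are locally constant on orbits.
\end{lemma}

\begin{proof}
(a) Choose a linear form $h$ that vanishes on $\CC A_{F_k}$ but not at
$u^{(k)}-\alpha$.  The corresponding combination of the Koszul
endomorphisms is the nonzero scalar $h(u^{(k)}-\alpha)$, and it is
homotopic to zero (compare \cite[Lemma~2.6]{AS}).

(b) Invert the $z_j$ with $j\in F_k$, and write
$(\CC^*)^{F_k}=T'\times T''$, where $T'$ is the image of $T$.  Then
$V(\fp_k)$ becomes $T'\times V''$ with $V''\subseteq T''$.  Since $k$ is
relevant, $H^0(\cC_k)$ becomes the exterior product of a connection of
rank one on $T'$, the module $\cD_{T''}\otimes\cO_{V''}$, and the delta
module in the remaining variables.  The middle factor has support $V''$
and characteristic variety of dimension $\dim T''+\dim V''$.

(c) The Koszul endomorphisms annihilate the cohomology.  Thus
$H^i(\cC_k)$ is a coherent module that is $T$-equivariant up to a twist
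by the connection attached to $x^\alpha$.  Its support consists of
finitely many orbits.  Such a module is regular holonomic by Hotta's
theorem \cite[Part~II]{H}, and the last assertion follows from
equivariance.
\end{proof}

\begin{lemma}\label{holonomic}
The module $\cM$ is holonomic if and only if $V(\fp_k)$ is the closure
of an orbit for every relevant $k$.  In that case the cohomology of
$\cC(S/I)$ is regular holonomic and is supported on finitely many
orbits.
\end{lemma}

\begin{proof}
Holonomicity means the same for $\cM$ and $\widehat{\cM}$.  Sufficiency
and the last assertion follow from Lemma~\ref{pieces}(a),(c).
Conversely, suppose that $\cM$ is holonomic, and let $k$ be the largest
relevant index for which the condition fails.  Then $\cC(M_r/M_k)$ has
holonomic cohomology.  The exact sequences
\begin{equation}\label{devissage}
H^{-1}(\cC(M_r/M_k))\to H^0(\cC(M_k))\to\widehat{\cM},\qquad
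H^0(\cC(M_k))\to H^0(\cC_k)\to0
\end{equation}
show that $H^0(\cC_k)$ is holonomic, contrary to Lemma~\ref{pieces}(b).
\end{proof}

The $E_i$ act on the analytic sheaf $M^\an$: if $\mu\in M$ has degree
$u$ and $\phi$ is holomorphic, then
$E_i(\phi\mu)=(E_i\phi+u_i\phi)\mu$.  Let $K(M)$ be the complex
$M^\an\otimes\bigwedge^\bullet\CC^n$, in degrees $0,\dots,n$, with
differential $\sum_i(E_i-\alpha_i)\otimes(e_i\wedge\,\cdot\,)$.  Here
$e_1,\dots,e_n$ is the standard basis.  The de Rham complex of
$\cD\otimes_SM$ is a resolution of the quotient of
$(\cD\otimes_SM)^\an$ by the images of the $\lambda_j$.  This quotient
is $M^\an$, and the $i$-th Koszul endomorphism acts on it as
$E_i-\alpha_i$.  Hence
\begin{equation}\label{drk}
\DR(\cC(M))\cong K(M)[n].
\end{equation}
Let $\cR(M)\subseteq M^\an$ be the common kernel of the $E_i-\alpha_i$.

\begin{lemma}\label{stalk}
Let $y\in W$ and let ${\mathfrak c}\subseteq\CC^n$ be a complement of
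$\CC A_{F(y)}$.  The inclusion
\[ \cR(M)_y\otimes{\textstyle\bigwedge^\bullet}{\mathfrak c}
\hookrightarrow K(M)_y, \]
with zero differential on the left, is a quasi-isomorphism.  The
functor $M\mapsto\cR(M)$ is exact.
\end{lemma}

\begin{proof}
Put $F=F(y)$.  Suppose first that $M$ is free on one generator of
degree $u$.  A linear form $h$ on $\CC^n$ acts on
$M^\an_y=\cO^\an_{W,y}$ by $h(E+u-\alpha)$.  Let ${\mathfrak h}$ and
${\mathfrak h}'$ be the spaces of forms vanishing on $\CC A_F$ and on
${\mathfrak c}$, respectively.  Then $K(M)_y$ is the Koszul complex of
${\mathfrak h}\oplus{\mathfrak h}'$.  Choose $J\subseteq F$ such that
the $a^{(j)}$, $j\in J$, are a basis of $\CC A_F$, and let $\Sigma$ be
the slice defined by $z_j=y_j$ for $j\in J$.  The flow of ${\mathfrak
h}'$ identifies $W$ near $y$ with ${\mathfrak h}'\times\Sigma$.  By the
Poincar\'e lemma, the Koszul complex of ${\mathfrak h}'$ has cohomology
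only in degree~$0$, and restriction maps this cohomology isomorphically
onto $\cO^\an_{\Sigma,y}$.

The monomials in the coordinates $z_j-y_j$ of $\Sigma$ are eigenvectors
for ${\mathfrak h}$.  Their eigenvalues lie in the image of
$u-\alpha+\ZZ^n$ in $\CC^n/\CC A_F$.  This is a translate of a lattice,
so the nonzero eigenvalues are bounded away from zero.  Split each
power series into its terms of eigenvalue zero and the rest.  On the
first summand the differential vanishes.  On the second, the usual
term-by-term contracting homotopy preserves convergence.  This proves
the first assertion for free modules, and hence for graded projective
modules.

Suppose the first assertion holds for $M'\subseteq M$.  Then
$K(M')_y\to K(M)_y$ is injective on cohomology, so the long exact
sequence breaks into short ones.  It follows that
$\cR(M)_y\to\cR(M/M')_y$ is surjective and that the assertion holds for
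$M/M'$.  Induction on projective dimension gives the first assertion in
general, and exactness then follows by the same argument.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{fourierside} and
put $\cR=\cR(S/I)$.  By Lemma~\ref{holonomic} and \eqref{drk},
$\widehat{\cM}$ is regular holonomic,
\begin{equation}\label{top}
\DR(\widehat{\cM})\cong\pH^0(K(S/I)[n]),
\end{equation}
and $\cR$ is a constructible sheaf supported on finitely many orbits.
Since the action of $T$ on $(S/I)^\an$ preserves $\cR$, this sheaf is
locally constant on each orbit.

Suppose that $\gamma\in\QQ^N$ satisfies $A\gamma=\alpha$ and
$\gamma_j\in\ZZ_{\geq0}$ for $j\notin F(y)$.  Each branch of $z^\gamma$
at $y$ then defines an element of $\cR_y$, which we call a {\it
monomial germ}.  The next lemma is the only place where \eqref{hyp} is
used.

\begin{lemma}\label{monomial}
{\rm (a)} The stalk $\cR_y$ has a basis of monomial germs, and every
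nonzero monomial germ is a root of unity times an element of this
basis.

{\rm (b)} If $\cR_y\neq0$ and $l\in L_{F(y)}$, then $y^l$ is a root of
unity and $z^l-y^l$ annihilates~$\cR_y$.
\end{lemma}

\begin{proof}
Put $F=F(y)$, and let ${\mathfrak a}$ be the ideal generated by the
$z_j$ with $j\notin F$.  The subspaces $\cR({\mathfrak a}^k(S/I))_y$ of
the finite-dimensional space $\cR_y$ have zero intersection by Krull's
theorem, so they vanish for large $k$.  Fix such a $k$.  By
Lemma~\ref{stalk} we may compute $\cR_y$ from the ring
\[ M'=(S/(I+{\mathfrak a}^k))[z_j^{-1}\mid j\in F]. \]
The linear relations among the monomials in $M'$ are spanned by
monomials and by binomials as in \eqref{hyp}.  Hence the nonzero
monomials fall into classes such that two monomials in one class differ
by a root of unity and any set of representatives is a basis.  The
group $\ZZ^F$ permutes the classes with finitely many orbits.  Choose
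one monomial $z^u$ from each orbit.  As a module over $\CC[\ZZ^F]$,
\[ M'=\bigoplus_u\cO(V_u)\,z^u, \]
where $V_u\subseteq(\CC^*)^F$ is defined by equations $z^l=\rho_u(l)$.
Here $l$ runs through the stabilizer $L_u\subseteq L_F$ of the class of
$z^u$, and the $\rho_u(l)$ are roots of unity.  The scheme $V_u$ is a
coset of a subgroup, so it is smooth.

Thus $\cR_y$ is the direct sum over $u$ of the spaces of germs $\phi
z^u$, where $\phi$ is holomorphic on $V_u$ at $y$ and
$(E+Au-\alpha)\phi=0$.  Such a space is zero unless $y\in V_u$ and
$\alpha-Au\in\CC A_F$.  If these conditions hold, write
$\alpha-Au=A\delta$ with $\delta\in\QQ^F$.  Then $\phi$ is the product
of $z^\delta$ with an arbitrary germ on $V_u$ that is constant along
the orbits.  Since $\cR_y$ is finite-dimensional, the orbit of $y$ is
open in $V_u$, i.e., $L_u$ has finite index in $L_F$.  The summand is
therefore spanned by $z^{u+\delta}$, and for $l\in L_F\otimes\QQ$ each
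branch of $z^l$ is a constant root of unity on $V_u$ near $y$.  This
proves (b).  It also proves (a), because a nonzero monomial germ is a
root of unity times $z^{u+\delta+l}$ for some $u$ and some $l\in
L_F\otimes\QQ$.
\end{proof}

Put $\Lambda_F=\ZZ^n\cap\CC A_F$.  By Lemma~\ref{monomial}(b) we can
choose an integer $m\geq1$ such that $m\Lambda_F\subseteq A\ZZ^F$ for
all $F$ and such that $\cR$ is supported on
\[ Y=\{y\in W\mid y^{ml}=1\text{ for all }l\in L_{F(y)}\}. \]
The set $Y$ is closed and is a finite union of orbits.  We identify
sheaves on $Y$ with their extensions by zero to $W$.  Let
$Y_F\subseteq Y$ be the affine open set where $z_j\neq0$ for all
$j\in F$.

Let $\cA$ be the sheaf of $\CC$-algebras of functions on $Y$ generated
by the local branches of the $\log z_j$.  Fix $y\in Y$ and put
$F=F(y)$.  For $l\in L_F$ the function $\sum_jl_j\log z_j$ is constant
on $Y$ near $y$.  Restriction to the orbit of $y$ shows that these
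relations generate all relations in $\cA_y$, so $\cA_y$ is a polynomial
ring in $\dim\CC A_F$ variables.  Put
\[ \cK=\cA\otimes{\textstyle\bigwedge^\bullet}\CC^n, \]
with differential $\sum_iE_i\otimes(e_i\wedge\,\cdot\,)$.  Since the
differential takes $\log z_j$ to $a^{(j)}$, the polynomial Poincar\'e
lemma gives a quasi-isomorphism
\begin{equation}\label{kstalk}
{\textstyle\bigwedge^\bullet}{\mathfrak c}\to\cK_y
\end{equation}
for any complement ${\mathfrak c}$ of $\CC A_F$.

By Lemma~\ref{monomial}(b) the relations in $\cA_y$ annihilate $\cR_y$.
Multiplication therefore defines a morphism of complexes
$\cR\otimes\cK\to K(S/I)$.  It is a quasi-isomorphism by
Lemma~\ref{stalk} and \eqref{kstalk}, so \eqref{top} becomes
\begin{equation}\label{tensor}
\DR(\widehat{\cM})\cong\pH^0(\cR\otimes\cK[n]).
\end{equation}
We realize the two factors separately.

\begin{proposition}\label{kgeom}
The complex $\cK$ is geometric.
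\end{proposition}

\begin{proposition}\label{rgeom}
There is a geometric complex $Q$ on $Y$, with cohomology sheaves only
in degrees $-1$ and $0$, such that $\cH^0(Q)\cong\cR$.
\end{proposition}

These two propositions imply Theorem~\ref{fourierside}.  Indeed, by
\eqref{kstalk} the stalks of $\cK[n]$ along an orbit of dimension $d$
lie in degrees $\leq-d$.  Hence $\cF\otimes\cK[n]$ lies in perverse
degrees $\leq0$ for every constructible sheaf $\cF$ on $Y$.  The
complex $P=Q\otimes\cK[n]$ is geometric, and in the triangle
\[ \cH^{-1}(Q)\otimes\cK[n+1]\to P\to\cR\otimes\cK[n] \]
the first term lies in perverse degrees $\leq-1$.  By \eqref{tensor},
$P$ has the required properties.

\begin{proof}[Proof of Proposition $\ref{kgeom}$]
For $v\in\Lambda_F$ choose $b\in\ZZ^F$ with $Ab=mv$, and put
$z^{[v]}=z^{mb}$.  By the definition of $Y$, this function on $Y_F$
does not depend on $b$.  It is multiplicative in $v$ and is unchanged
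when $F$ is enlarged.  The differential of $\cK$ takes $\log z^{[v]}$
to $m^2v$.

Let $\Xi\subseteq\ZZ^n$ be a finite set containing a basis of each
$\Lambda_F$.  The characters $x^v$, $v\in\Xi$, embed $T$ in
$(\PP^1)^\Xi$.  Let $j:T\to\overline T$ be the inclusion into the
closure, and put
\[ \Gamma=\{(x,y)\in\overline T\times Y\mid x^v=y^{[v]}
\text{ for all }v\in\Xi\cap\Lambda_{F(y)}\}. \]
The complement of $\Gamma$ is the union of the open sets $\{y\in Y_F,\
x^v\neq y^{[v]}\}$, where $v\in\Xi\cap\Lambda_F$, so $\Gamma$ is
closed.  Let $p:\Gamma\to Y$ and $q:\Gamma\to\overline T$ be the
projections.  By Theorem~\ref{ops}(a) it suffices to prove that
\begin{equation}\label{kiso}
\cK\cong p_*q^*j_*\CC_T.
\end{equation}

Represent $j_*\CC_T$ by the ordinary direct image ${\mathcal E}$ of the
complex of smooth differential forms on $T$.  We define a morphism of
sheaves of differential graded algebras $p^{-1}\cK\to q^{-1}{\mathcal
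E}$.  Let $(x_0,y)\in\Gamma$ and $F=F(y)$.  The stalk $\cA_y$ is the
polynomial ring in branches of $\log z^{[v]}$, where $v$ runs through a
basis of $\Lambda_F$.  For $v\in\Lambda_F$ the function $x^v$ is
regular and invertible near $x_0$, with value $y^{[v]}$ at $x_0$.  Send
each branch of $\log z^{[v]}$ at $y$ to the branch of $\log x^v$ at
$x_0$ that has the same value, and send $e_i$ to $m^{-2}dx_i/x_i$.
This respects the differentials.  Since $x^v=z^{[v]}$ on $\Gamma$ near
$(x_0,y)$, the two branches also agree at nearby points of $\Gamma$, so
we have a morphism of sheaves.  By adjunction it gives a morphism from
the left-hand side of \eqref{kiso} to the right-hand side.

Since $p$ is proper, the stalk of the right-hand side at $y$ is the
cohomology of the restriction of $j_*\CC_T$ to the fiber
$\Gamma_y\subseteq\overline T$.  Let $\overline T_F\subseteq\overline
T$ be the open set where the $x^v$, $v\in\Xi\cap\Lambda_F$, are finite
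and nonzero.  Then $\Gamma_y$ is a fiber of the $T$-equivariant map
$\overline T_F\to T'={\rm Hom}(\Lambda_F,\CC^*)$.  Since $\Lambda_F$ is
a direct summand of $\ZZ^n$, the homomorphism $T\to T'$ splits and its
kernel $T''$ is a torus.  A splitting identifies the pair $(\overline
T_F,T)$ with $T'\times(\Gamma_y,\Gamma_y\cap T)$, and $\Gamma_y\cap T$
is a coset of $T''$.  The stalk is therefore the cohomology of this
coset, which is $\bigwedge^\bullet(\CC^n/\CC A_F)$, represented by
invariant forms.  By \eqref{kstalk} our morphism is an isomorphism on
stalks.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{rgeom}$]
We first find a presentation of $\cR$.  In each orbit of $Y$ choose a
point $y$ and a basis of $\cR_y$ as in Lemma~\ref{monomial}.  Each
basis element extends to a section of $\cR$ over a finite \'etale cover
of $Y_{F(y)}$, obtained by adjoining roots of the $z_j$, $j\in F(y)$.
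Let $U$ be the disjoint union of these covers, one for each basis
element.  It is affine and \'etale over $Y$, and it carries a section
$s$ of the inverse image of $\cR$.  For any $y\in Y$, the values
$s(u)\in\cR_y$ at the points $u$ above $y$ are monomial germs.  They
span $\cR_y$ because $\cR$ is locally constant on orbits.

Partition $U\times_YU$ into the connected components of the inverse
images of the orbits.  There are finitely many pieces, and on each of
them an equation $s(u)=\zeta s(u')$ with constant $\zeta$ holds
everywhere or nowhere.  By Lemma~\ref{monomial}(a), there is thus a
finite group $\boldsymbol\mu\neq1$ of roots of unity that contains all
ratios of proportional nonzero values of $s$.  The set
\[ \{(u,u',\zeta)\in(U\times_YU)\times\boldsymbol\mu\mid
s(u)=\zeta s(u')\} \]
is constructible and classically open, hence Zariski open.  Let $U'$ be
the disjoint union of finitely many affine open sets covering it.  For
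an \'etale $Y$-scheme such as $U$, write $\CC[U]$ for the sheaf
$h_c(U)$, whose stalks have the fibers of $U$ as bases.  The maps
$(u,u',\zeta)\mapsto[u]-\zeta[u']$ and $[u]\mapsto s(u)$ give a
sequence
\begin{equation}\label{presentation}
\CC[U']\to\CC[U]\to\cR\to0.
\end{equation}
It is exact.  For the relations $(u,u,\zeta)$ kill every $[u]$ with
$s(u)=0$, the other relations identify proportional values of $s$, and
pairwise nonproportional nonzero values are linearly independent by
Lemma~\ref{monomial}(a).

We now build a family of graphs with vertices $U$ and edges $U'$.  Map
$U'\times\{0,1\}$ to $U$ by $u$ at $0$ and by $u'$ at $1$.  Combining
this map with a closed embedding of $U'\times\{0,1\}$ in some $\Aff^k$
gives a closed embedding in $U\times\Aff^k$.  Let $V$ be the union of
$U'\times\Aff^1$ and $U\times\Aff^k$, glued along their common closed
subvariety $U'\times\{0,1\}$.  Its coordinate ring is the fiber product
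of the two coordinate rings, which is finitely generated by the
Artin--Tate lemma.  So we have a morphism of affine varieties
$\pi:V\to Y$.

Glue the trivial $\boldsymbol\mu$-torsors on the two pieces by $1$
along $U'\times\{0\}$ and by $\zeta$ along $U'\times\{1\}$.  The
associated local system $\cL$ of rank one on $V$ is geometric, and by
Theorem~\ref{ops}(a) so is
\[ Q=\pi_!(\cL\otimes\pi^!\CC_Y). \]
If $\varpi:U\times\Aff^k\to Y$ is the projection, then
$\varpi^!\CC_Y=\CC[2k]$ and $\varpi_!\varpi^!\CC_Y=\CC[U]$.  The same
holds with $U'$ in place of $U$.  The Mayer--Vietoris triangle for the
two closed pieces of $V$ is therefore
\[ \CC[U']\oplus\CC[U']\to\CC[U']\oplus\CC[U]\to Q. \]
After one copy of $\CC[U']$ is cancelled, and $\cL$ is replaced by its
dual if necessary, it identifies $Q$ with the cone of the first map in
\eqref{presentation}.
\end{proof}

\section{Proof of Theorem \ref{main}}

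A constructible complex on $W$ is {\it monodromic\/} if its cohomology
sheaves are locally constant on the orbits of scalar multiplication by
$\CC^*$.  Let $p_1$ and $p_2$ be the projections of $W\times\Aff^N$,
where $\Aff^N={\rm Spec}\,\CC[\lambda]$, and put $\langle
z,\lambda\rangle=\sum_jz_j\lambda_j$.  We use the following result on
a $\cD$-module $\cM$ for which $\widehat{\cM}$ is regular holonomic.
The module $\cM$ is regular if and only if $\DR(\widehat{\cM})$ is
monodromic, and in that case $\DR(\cM)$ is the Fourier--Sato transform
\begin{equation}\label{sato}
\DR(\cM)\cong p_{2*}R\Gamma_{\{{\rm Re}\langle z,\lambda\rangle\geq0\}}
(p_1^*\DR(\widehat{\cM}))[N].
\end{equation}
Sufficiency and \eqref{sato} are due to Brylinski
\cite[Section~7]{Br} (see \cite[Section~3.7]{KS} for this form of the
transform), and necessity is due to Ito and Takeuchi
\cite[Corollary~1.3]{IT}.  Other sign conventions differ by
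$\lambda\mapsto-\lambda$, which does not affect the argument.

Suppose that $\cM=\cM_\alpha(I)$ satisfies (b).  Let $\Sigma$ be the
hypersurface $\langle z,\lambda\rangle=-1$, let $j$ be the inclusion of
its complement, and define
\[ \Phi(\cF)=p_{2*}j_!j^*p_1^*\cF[N]. \]
By Theorem~\ref{ops}(a), $\Phi$ preserves geometric complexes.  It is
right exact for the perverse $t$-structure.  Indeed, this holds for
$p_1^*[N]$, $j^*$, and $j_!$, and it holds for $p_{2*}$ because $p_2$
is affine \cite[Th\'eor\`eme~4.1.1]{BBD}.

Let $\Omega$ be the open set ${\rm Re}\langle z,\lambda\rangle<0$.  The
map $((z,\lambda),c)\mapsto(cz,\lambda)$ identifies
$\Sigma\times\{{\rm Re}\,c>0\}$ with $\Omega$ over $\Aff^N$.  If $\cF$
is monodromic, the cohomology sheaves of $p_1^*\cF$ are constant along
the half-planes.  Restriction from $\Omega$ to $\Sigma$ then induces an
isomorphism of the direct images on $\Aff^N$.  Now $\Phi(\cF)$ and the
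Fourier--Sato transform of $\cF$ are, up to the same shift, the cones
of the maps from $p_{2*}p_1^*\cF$ to these two direct images.  So they
are isomorphic.

Let $P$ be as in Theorem~\ref{fourierside}.  Both $\cM$ and
$\widehat{\cM}$ are regular, so $\pH^0(P)$ is monodromic.  By
\eqref{sato} and right exactness,
\begin{equation}\label{final}
\DR(\cM)\cong\Phi(\pH^0(P))\cong\pH^0(\Phi(P)).
\end{equation}
Theorem~\ref{ops}(b) now gives (c).  Clearly (c) implies (a).

Suppose that (a) holds.  Then $\cM$ is a direct summand of a module
that underlies a mixed Hodge module \cite{Sa}.  Hence it is regular
holonomic, and the cohomology of its derived inverse image on any
smooth curve has quasi-unipotent local monodromy.  Let $T$ act on
$\Aff^N$ by $x\cdot\lambda=(x^{a^{(j)}}\lambda_j)_j$.  Because of the
operators $Z_{i,\alpha}$, the inverse image of $\cM$ under the action
map is the exterior product of the connection with solution $x^\alpha$
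and $\cM$ (see \cite[Part~II]{H}).  Since $\cM\neq0$, its derived fiber
at some point $\lambda^0$ is nonzero.  Restricting to the coordinate
subgroups of $T\times\{\lambda^0\}$ shows that each $\exp(2\pi
i\alpha_k)$ is a root of unity.  This proves (b) and completes the
proof of Theorem~\ref{main}.

The next result makes (b) explicit.  We use the filtration of $S/I$
chosen in Section~3.

\begin{proposition}\label{regular}
Let $I$ be any graded ideal.  Then $\cM_\alpha(I)$ is regular holonomic
if and only if, for every relevant $k$, the variety $V(\fp_k)$ is the
closure of an orbit and some linear form takes the value $1$ on all
$a^{(j)}$ with $j\in F_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{holonomic} we may assume that all the relevant $V(\fp_k)$
are orbit closures.  The linear form exists exactly when the dense
orbit of $V(\fp_k)$ is stable under scalars, and then every orbit in
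$V(\fp_k)$ is stable under scalars.  In that case the de Rham complexes
of the $H^i(\cC_k)$ are monodromic by Lemma~\ref{pieces}(c), so these
modules are regular on $\Aff^N$.  This proves sufficiency.

Conversely, suppose that $\cM_\alpha(I)$ is regular, and let $k$ be the
largest relevant index for which there is no such form.  By
\eqref{devissage}, $H^0(\cC_k)$ is regular on $\Aff^N$.  It is also
regular on $W$, so its de Rham complex on $W$ is monodromic.  Its
support $V(\fp_k)$ is therefore stable under scalars, and so is the
dense orbit, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{classical}$]
For $I=I_A$ the filtration has a single step, which is relevant, and
$V(I_A)$ is an orbit closure.  Thus $\cM_\alpha$ is nonzero and
holonomic, and it is regular exactly when $A$ is homogeneous.  A Horn
system has $\cM_\alpha$ as a quotient, so it is nonzero and can be
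regular only if $A$ is homogeneous.  If $A$ is homogeneous, every
holonomic $\cM_\alpha(I)$ is regular by Proposition~\ref{regular}.  Now
apply Theorem~\ref{main}.
\end{proof}

\section{Applications and counterexamples}

Suppose that $\cM=\cM_\alpha(I)$ satisfies the conditions of
Theorem~\ref{main}.  Holonomic duality corresponds to Verdier duality.
The derived inverse image under a morphism $\phi$ corresponds to a
shift of $\phi^!$ and is right exact.  Applying Theorem~\ref{ops} to
the complex $\Phi(P)$ in \eqref{final} therefore gives the following.

\begin{corollary}
The holonomic dual of $\cM$ comes from geometry.  If $B$ is a smooth
connected affine variety and $\phi:B\to\Aff^N$ is any morphism, then
$\phi^*\cM$ has the form $H^i_{\DR}(X/B)^\chi$ with $X$ smooth over $B$.
\end{corollary}

By a theorem of N. Katz \cite[Theorem~5.7]{K}, an isotypic component of
a Gauss--Manin connection has a full set of algebraic solutions exactly
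when its $p$-curvature vanishes for almost all primes.  This was
applied in \cite[Corollary~4.7]{AS} to nonresonant $A$-hypergeometric
systems.  By Theorem~\ref{main} it applies to
$\CC(\lambda)\otimes\cM$ for every $\cM$ as above.

One might hope that (b) implies (a) in Theorem~\ref{main} for every
graded ideal defined over $\QQ$.  We close by disproving this.  Let
$\QQ^{\rm ab}$ be the field generated by the roots of unity.  The
monodromy representation of a module that comes from geometry is
defined over $\QQ^{\rm ab}$, since Betti cohomology is defined over
$\QQ$ and the projector attached to $\chi$ has coefficients in
$\QQ^{\rm ab}$.

\begin{proposition}
Let $A=(1\ 1\ 1)$ and $\alpha=1$, and let $I$ be generated by
\[ \partial_1\partial_2\partial_3,\quad
\partial_1\partial_2(\partial_1-\partial_2),\quad
\partial_2\partial_3(\partial_2-\partial_3),\quad
\partial_1\partial_3(\partial_1^3-2\partial_3^3). \]
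The binomial $\cD$-module $\cM_\alpha(I)$ is regular holonomic but does
not come from geometry.
\end{proposition}

\begin{proof}
The ideal $I$ defines eight reduced points of $\PP^2$, so
Proposition~\ref{regular} gives the first assertion.  The points
correspond to linear forms $\ell_1,\dots,\ell_8$, namely
\[ \lambda_1,\quad\lambda_2,\quad\lambda_3,\quad\lambda_1+\lambda_2,\quad
\lambda_2+\lambda_3,\quad c\lambda_1+\lambda_3\ \ (c^3=2). \]
Restriction to the eight lines is a map $S/I\to\CC[t]^8$ whose kernel
and cokernel have finite length.  In degree $1$ it is injective, with
cokernel of dimension $5$.  The other degrees of the kernel and
cokernel contribute nothing, by Lemma~\ref{pieces}(a).  For each line,
$\cC(\CC[t])$ has cohomology only in degree $0$, of rank one over
$\CC[\lambda]$.  We thus get an exact sequence
\[ 0\to\CC[\lambda]^5\to\cM_\alpha(I)\to H^0(\cC(\CC[t]^8))\to
\CC[\lambda]^5\to0, \]
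so $\cM_\alpha(I)$ has rank $8$.  The linear forms in $\lambda$ are
solutions, and so are the functions $\sum_kc_k\ell_k\log\ell_k$ with
$\sum_kc_k\ell_k=0$.  Together they span a space of dimension $8$,
which is the whole solution space.

If $\tau_k$ is the monodromy around $\ell_k=0$, the image of $\tau_k-1$
is the line $\CC\ell_k$.  These lines would be rational in any
$\QQ^{\rm ab}$-structure on the representation.  Choose $b\neq0$ such
that $b\lambda_1$ is rational.  The lines of $\lambda_2$ and
$\lambda_1+\lambda_2$ then force $b\lambda_2$ to be rational, and
likewise $b\lambda_3$ is rational.  The line of $c\lambda_1+\lambda_3$
now forces $c\in\QQ^{\rm ab}$, which is false for $c^3=2$.
\end{proof}

\begin{proposition}
Let $A$ have columns $(1,0,0)$, $(1,1,0)$, $(1,1,1)$, $(1,0,1)$, and let
$I$ be generated by
\[ (\partial_1\partial_3-\partial_2\partial_4)
(\partial_1\partial_3-2\partial_2\partial_4). \]
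Then $\cM_0(I)$ is regular holonomic but is not a direct summand of
$H^i_{\DR}(X/\CC[\lambda])$ for any $i$ and any $X$ smooth over
$\CC[\lambda]$.
\end{proposition}

\begin{proof}
The variety $V(I)$ is the union of two orbit closures and $A$ is
homogeneous, so Proposition~\ref{regular} gives the first assertion.
By the Krull--Schmidt theorem, a direct summand of a representation
defined over $\overline\QQ$ is isomorphic to one defined over
$\overline\QQ$.  We show that the monodromy representation of
$\cM_0(I)$ has no $\overline\QQ$-structure.

The solutions of the $Z_{i,0}$ are the functions $u(x)$ of
$x=\lambda_2\lambda_4/(\lambda_1\lambda_3)$.  With $\theta=x\,d/dx$,
the remaining equation is $\theta^2\big(x^{-1}(x-1)(x-2)\theta^2u\big)=0$,
i.e.,
\[ \frac{d(\theta u)}{dx}=\frac{a+b\log x}{(x-1)(x-2)}\qquad
\text{for some }a,b\in\CC. \]
Take the base point $x=3/2$, and let $\tau_0,\tau_1,\tau_2$ be the
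monodromies around $0,1,2$.  The image of $\tau_1-1$ is spanned by
$\log x$, and that of $\tau_2-1$ by $\log x-\log2$.  In a
$\overline\QQ$-structure some multiple $s\log x$ with $s\neq0$ would be
rational, and so would $(\tau_0-1)(s\log x)=2\pi is$.  The line of
$\log x-\log2$ would be rational as well, so $\log2/(2\pi i)$ would be
algebraic.  This contradicts the Gelfond--Schneider theorem.
\end{proof}

\end{document}
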